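\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\SGr}{\mathcal{SG}r}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\emax}{\tilde e_i^{\,\max}}

\begin{document}

\title[Standard monomials on affine Schubert varieties in type A]{Standard monomials on affine Schubert varieties in type A and a problem of Kreiman, Lakshmibai, Magyar, and Weyman}
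\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreiman, Lakshmibai, Magyar, and Weyman asked for a standard monomial theory for affine Schubert varieties in terms of Pl\"ucker coordinates, like Hodge's theory for Grassmannians, and constructed its degree-one part. We construct such a theory in all degrees, over the integers, for every Schubert variety in every partial affine flag variety of $SL_n$. The standard monomials are cylindric tableaux whose increasing chains obey the rank conditions of the Schubert variety. The proof has two steps: we straighten products of minors of a periodic matrix, and then we compare the result with the canonical basis. We deduce that Pl\"ucker and shuffle relations present the coordinate ring of the affine flag variety, that affine Schubert varieties have explicit squarefree and semi-toric degenerations, and that nilpotent orbit closures have bases of determinantal monomials in every characteristic.
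\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$. The lattice model embeds the affine Grassmannian $\Gr_{SL_n}$ in the Sato Grassmannian $\SGr$. It therefore has Pl\"ucker coordinates $P_I$, indexed by Maya diagrams: sets of integers $I=\{i_0<i_1<\cdots\}$ with $i_b=b$ for large $b$. By Hodge's theorem \cite{H}, the products $P_{I^1}\cdots P_{I^\ell}$ with $I^1\leq\cdots\leq I^\ell$ in the Bruhat order are a basis of the homogeneous coordinate ring of $\SGr$. On $\Gr_{SL_n}$ and its Schubert varieties these products satisfy many more relations.

\begin{Problem}[\cite{KLMW2}, \S1]\label{prob}
Construct a standard monomial theory in the manner of Hodge for affine Schubert varieties. That is, give an explicit set of monomials in the Pl\"ucker coordinates that is a basis of the homogeneous coordinate ring.
\end{Problem}

Kreiman, Lakshmibai, Magyar, and Weyman solved this in degree one \cite{KLMW1,KLMW2}, where the relations on $\Gr_{SL_n}$ are their ``shuffles''. Muthiah, Weekes, and Yacobi \cite{MWY} proved that the shuffles cut out $\Gr_{SL_n}$ from $\SGr$ as an ind-scheme. They raised Problem \ref{prob} again \cite[\S1.3.1]{MWY}, and conjectured that the shuffles generate the whole homogeneous ideal.

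Our main result is a solution of Problem \ref{prob} over any commutative ring (Theorem \ref{thm:main}). For the affine Grassmannian it reads as follows. Given a monomial $T=P_{I^1}\cdots P_{I^\ell}$, mark the points $(i^j_b,b)$ of $\ZZ^2$ and all their translates by multiples of $(n,n)$. A \emph{chain} is a sequence of marked points that increases strictly in both coordinates. Let $X_w$ be the Schubert variety of an affine permutation $w$. Then a basis of the homogeneous coordinate ring of $X_w$ is formed by the monomials such that:
\begin{enumerate}[(i)]
\item $I^1\leq I^2\leq\cdots\leq I^\ell\leq I^1+n$;
\item for every integer $x$, each chain of points $(a,b)$ with $a<x$ and $b\geq0$ has at most $\#\{b\geq 0: w(b)<x\}$ elements.
\end{enumerate}
The order in (i) is recalled in \S\ref{sec:maya}. The theorem holds in the same form for partial affine flag varieties and for unions of Schubert varieties, and it comes with a straightening law.

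On the whole affine flag variety, the straightening uses only Pl\"ucker relations and shuffles. So these present its coordinate ring (Theorem \ref{thm:presentation}). The conjecture of \cite{MWY} follows (Corollary \ref{cor:radical}).

\subsection{Some remarks}

\subsubsection{Degenerations}
Conditions (i) and (ii) depend only on which coordinates divide $T$. As in Hodge's theory, $X_w$ therefore degenerates to a reduced union of coordinate subspaces. It also degenerates to a reduced union of toric varieties, attached to faces of a periodic Gelfand--Tsetlin polyhedron (Corollary \ref{cor:degenerations}). These are affine analogues of the degenerations in \cite{GL,KoM}.

\subsubsection{Nilpotent orbit closures}
One motivation for Problem \ref{prob} is that nilpotent orbit closures in $\mathfrak{gl}_n$ are open subsets of affine Schubert varieties. We obtain a basis for the coordinate ring of each of them, in every characteristic. It consists of products of determinants built from rows of $1,X,X^2,\dots$ (Corollary \ref{cor:nilpotent}).

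\subsubsection{Relation to earlier work}
Littelmann \cite{Li} constructed a standard monomial theory for all symmetrizable Kac--Moody groups, which also yields semi-toric degenerations \cite{Ch}. Its generators are path vectors, defined through the quantum Frobenius map. The difficulty of computing with them is what prompted Problem \ref{prob}.

The tableaux that index our basis on the whole flag variety are, up to transposition, those of \cite{JMMO,FLOTW}. Their relation to multisegments is explained in \cite{AJL}. Jacon \cite{J} proved that canonical bases of higher level Fock spaces are unitriangular with respect to them, and the basis statement for the whole flag variety could be deduced from that theorem. Demazure crystals have been described by recursive algorithms, in level one in \cite{KLMW1,AKT} and in higher level in \cite{JL}.

Condition (ii) is modeled on the antidiagonal conditions of Knutson and Miller \cite{KnM}. Elek and Huang \cite{EH} found Gr\"obner bases for affine charts of opposite Schubert varieties. Hahn, Nebe, Stanojkovski, and Sturmfels \cite{HNSS} disproved the finite-dimensional variant of the conjecture of \cite{MWY} for a general nilpotent operator, and left the affine Grassmannian case open.

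\subsection{Our approach}

\subsubsection{Minors of a periodic matrix}
On the big cell, $P_I$ is a minor of a periodic unitriangular matrix $g$. If $g_{a,b}$ is given weight $(b-a)^2$, the lowest term of each minor is its diagonal. Hodge's relations, applied to all translates of the factors of a monomial, then lead to condition (i). The coefficients of $\det g$ account for the passage from $GL_n$ to $SL_n$. Their lowest terms are full periodic diagonals of $g$, and these are exactly what the shuffles remove. This is done in \S\ref{sec:straightening}.

\subsubsection{Canonical bases and chains}
The dual canonical basis is compatible with all Schubert varieties. In \S\ref{sec:canonical} we use Lusztig's work on the cyclic quiver to show that the standard monomials are unitriangular to it. It remains to decide which of them belong to a given Demazure crystal. In \S\ref{sec:chains} we show that a crystal operator changes chain lengths in the way a simple reflection changes rank conditions. This gives condition (ii).

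\subsection{Further directions}
On the whole flag variety our straightening relations are explicit. On a Schubert variety we describe the standard monomials and the initial ideal in closed form, but the remaining straightening coefficients come from the canonical basis, and we have no closed formula for them. Ordinary minors cannot be expected to supply one, because a chain may use the same entry of $g$ several times. We also do not treat opposite Schubert varieties.

\section{Preliminaries}

Throughout, $\Bbbk$ is a commutative ring and congruences are modulo $n$.

\subsection{Maya diagrams}\label{sec:maya}
A \emph{Maya diagram of charge $c$} is a set of integers $I=\{i_c<i_{c+1}<\cdots\}$ with $i_b=b$ for $b\gg0$. Put
\begin{align}
\lambda_b(I)=\begin{cases} b-i_b & b\geq c,\\ \infty & b<c.\end{cases}
\end{align}
This identifies Maya diagrams with weakly decreasing functions $\ZZ\to\NN\cup\{\infty\}$ that equal $\infty$ far to the left and $0$ far to the right. The finite values form a partition.

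Write $I\leq I'$ if $\lambda_b(I)\leq\lambda_b(I')$ for all $b$. Pointwise minimum and maximum define $I\wedge I'$ and $I\vee I'$. The translate $I+n$ has charge $c+n$, and $\lambda_b(I+n)=\lambda_{b-n}(I)$. In particular $I\leq I+n$.

\subsection{Affine flag varieties}
Let $e_b$, $b\in\ZZ$, be the topological basis of $\Bbbk((t))^n$ for which $e_0,\dots,e_{n-1}$ is the standard basis and $te_b=e_{b+n}$. Let $E_c$ be the closed span of the $e_b$ with $b\geq c$.

Fix a nonempty set $J\subseteq\ZZ$ with $J+n=J$. The partial affine flag variety $\Fl_J$ is the $SL_n((t))$-orbit of the lattice chain $(E_c)_{c\in J}$. For $J=n\ZZ$ it is $\Gr_{SL_n}$. Its Pl\"ucker coordinates generate the polynomial ring
\begin{align}
A=\ZZ[P_I : I\text{ has charge in }J]/(P_{I+n}-P_I).
\end{align}
The \emph{degree} of a monomial is $\Lambda=(\Lambda_c)_{c\in\ZZ/n}$, where $\Lambda_c$ is the number of factors of charge congruent to $c$. Its \emph{size} is the sum of the sizes of the partitions of its factors. There are finitely many monomials of each degree and size.

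We use two families of relations, both homogeneous for degree and size. The \emph{Pl\"ucker relations} are the classical quadratic relations of Grassmannians and two-step flag varieties \cite[\S9.1]{F}, for all pairs of charges in $J$. The \emph{shuffles} are
\begin{align}
\sh_d(P_I)=\sum_{k_b\in\{0,1\},\ \sum k_b=d} P_{(i_b-nk_b)_{b\geq c}},\qquad d\geq1,
\end{align}
where $P$ is extended to unordered sequences as an alternating function. Only finitely many terms are nonzero.

Let $W$ be the affine symmetric group, acting on $\ZZ$. The simple reflection $s_i$ exchanges $x-1$ and $x$ for all $x\equiv i$. Thus $s_iw<w$ if and only if $w^{-1}(i-1)>w^{-1}(i)$, and $ws_i<w$ if and only if $w(i-1)>w(i)$. The Schubert variety $X_w\subset\Fl_J$ is the closure of the orbit of $(wE_c)_{c\in J}$ under the Iwahori subgroup fixing all $E_c$. The \emph{rank function} of $w$ is
\begin{align}
\rho_w(x,c)=\#\{b\geq c: w(b)<x\}=\dim\big(wE_c/(wE_c\cap E_x)\big).
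\end{align}
Both $X_w$ and the values of $\rho_w$ for $c\in J$ depend only on the coset of $w$ modulo $\langle s_c:c\notin J\rangle$. Whenever $w$ labels a Schubert variety, we take it to be the longest element of this coset.

\subsection{Periodic matrices and coordinate rings}\label{sec:periodic}
Let $g=(g_{a,b})_{a,b\in\ZZ}$ be the generic matrix with
\begin{align}
g_{a+n,b+n}=g_{a,b},\qquad g_{b,b}=1,\qquad g_{a,b}=0\text{ for }a>b,
\end{align}
and let $\cO$ be the polynomial ring over $\ZZ$ in its entries. For $I$ of charge $c$, put
\begin{align}
p_I=\det(g_{i_a,b})_{c\leq a,b<N},\qquad N\gg0.
\end{align}
This does not depend on $N$, and $p_{I+n}=p_I$. So $P_I\mapsto p_I$ defines a homomorphism $A\to\cO$. We write $p_T$ for the image of a monomial $T$.

Let $y_i(u)\in SL_n[t^{-1}]$ send $e_b$ to $e_b+ue_{b-1}$ for $b\equiv i$, and fix the other $e_b$. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, evaluation at $g=y_{i_1}(u_1)\cdots y_{i_l}(u_l)$ gives a map
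\begin{align}\label{eq:phi}
\phi_w:A_\Lambda\otimes\Bbbk\longrightarrow\Bbbk[u_1,\dots,u_l].
\end{align}
The values $p_I(g)$ are the Pl\"ucker coordinates of $gE_c$. Over a field, the map $u\mapsto(gE_c)_{c\in J}$ is the Bott--Samelson map restricted to an open set, so it has dense image in $X_w$. Hence the multihomogeneous coordinate ring of $X_w$ is
\begin{align}
\Bbbk[X_w]=\bigoplus_\Lambda\,(A_\Lambda\otimes\Bbbk)/\ker\phi_w.
\end{align}
We use the same formula for any $\Bbbk$; Theorem \ref{thm:main} shows that it commutes with base change. For a union $Y$ of Schubert varieties, possibly all of $\Fl_J$, we define $\Bbbk[Y]$ by intersecting the kernels.

\section{Standard monomials}

\subsection{Multisegments and chains}
A \emph{multisegment} $\bm$ is the exponent of a monomial $g^\bm\in\cO$. It is a family of integers $m_{a,b}=m_{a+n,b+n}\geq0$, for $a<b$, that vanish when $b-a$ is large. For $r\geq1$ define $\delta_r$ by $g^{\delta_r}=\prod_{b=0}^{n-1}g_{b-r,b}$. We call $\bm$ \emph{aperiodic} if no $g^{\delta_r}$ divides $g^\bm$.

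We regard $(a,b)\in\ZZ^2$ as lying in row $a$ and column $b$, and put
\begin{align}
S(\bm)=\{(a,b):m_{a,b}>0\}\cup\{(b,b):b\in\ZZ\}.
\end{align}
A \emph{chain} is a sequence of points of $S(\bm)$ whose rows and columns both increase strictly. Let $\rho_\bm(x,c)$ be the largest number of points in a chain with all rows $<x$ and all columns $\geq c$. This is finite.

To a monomial $T$ of $A$ we attach the multisegment $\bm(T)$ given by
\begin{align}
g^{\bm(T)}=\prod_{\text{factors }P_I\text{ of }T}\ \prod_b g_{i_b,b}.
\end{align}

\begin{Definition}
A monomial $T$ is \textbf{cylindric} if the diagrams $I+kn$, for $P_I$ dividing $T$ and $k\in\ZZ$, are totally ordered. It is \textbf{standard} if it is cylindric and $\bm(T)$ is aperiodic. It is \textbf{standard on $X_w$} if it is standard and
\begin{align}\label{eq:standard}
\rho_{\bm(T)}(x,c)\leq\rho_w(x,c)\qquad\text{for all }x\in\ZZ,\ c\in J.
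\end{align}
It is standard on a union of Schubert varieties if it is standard on one of them.
\end{Definition}

Condition \eqref{eq:standard} already forces aperiodicity. Indeed, if $g^{\delta_r}$ divides $g^\bm$, then $\rho_\bm(x,c)\geq x-c+r$, while $\rho_w(x,c)=x-c$ for large $x$. So for $J=n\ZZ$ we recover conditions (i) and (ii) of the introduction.

\subsection{An order on monomials}
Give $g_{a,b}$ the \emph{weight} $(b-a)^2$. Let $\omega(\bm)$ be the weight of $g^\bm$, and put $\omega(T)=\omega(\bm(T))$. This is the sum of the squares of all parts of the partitions in $T$. To break ties, put
\begin{align}
h_r(I)=\min\{b:\lambda_b(I)<r\},\qquad \eta(I)=\sum_{1\leq r<s}2^{-r-s}\big(h_r(I)-h_s(I)\big)^2.
\end{align}
Then $\eta(I+n)=\eta(I)$, and we extend $\eta$ additively to monomials. For monomials of the same degree and size, write $T\prec T'$ if $\omega(T)<\omega(T')$, or if $\omega(T)=\omega(T')$ and $\eta(T)>\eta(T')$. This partial order is compatible with multiplication.

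\subsection{The main theorems}

\begin{Theorem}\label{thm:main}
Let $Y$ be a union of Schubert varieties in $\Fl_J$.
\begin{enumerate}
\item The monomials that are standard on $Y$ form a $\Bbbk$-basis of $\Bbbk[Y]$.
\item In $\Bbbk[Y]$, every other monomial $T$ equals an integer combination, independent of $\Bbbk$, of monomials $T'\succ T$ that are standard on $Y$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:presentation}
The ring $\Bbbk[\Fl_J]$ is the quotient of $A\otimes\Bbbk$ by the Pl\"ucker relations and the shuffles. The standard monomials form a basis of it.
\end{Theorem}

The proofs will be completed in \S\ref{sec:proof}. In the next two examples $J=n\ZZ$, and we label coordinates and Schubert varieties by partitions.

\begin{Example}
Let $n=2$. The Schubert variety of $(2,1)$ is a quadric cone, with standard coordinates $P_\varnothing,P_{(1)},P_{(2)},P_{(2,1)}$. The product $P_{(1)}P_{(2,1)}$ marks $(-1,0)$ and $(0,1)$, so it is not aperiodic. Its straightening is the equation of the cone, $P_{(1)}P_{(2,1)}=P_{(2)}^2$.
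\end{Example}

\begin{Example}
Let $n=3$, and take the Schubert variety of $(4,2,1,1)$, so that $w[0,\infty)=\{-4,-1,1,2,4,5,\dots\}$. There are $21$ aperiodic partitions inside $(4,2,1,1)$. The partition $(3,2)$ marks the chain $(-3,0),(-1,1),(0,3)$, whose last point is a translate of the first. Since $\rho_w(1,0)=2$, the coordinate $P_{(3,2)}$ is not standard on $X_w$. The same chain excludes $(3,2,1)$ and $(3,2,1,1)$. This leaves $18$ coordinates, which is the number predicted by the Demazure character formula.
\end{Example}

\section{Straightening with Pl\"ucker relations and shuffles}\label{sec:straightening}

In this section $\Lambda\neq0$, and ``higher terms'' means monomials of strictly larger weight.

\subsection{Lowest terms}
Let $a$ and $b$ run over an interval of $n$ consecutive integers, and define $d_r\in\cO$ by
\begin{align}\label{eq:det}
\det\Big(\sum_{k\geq0}g_{a-kn,b}\,z^k\Big)_{a,b}=\sum_{r\geq0}d_rz^r.
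\end{align}
With $z=t^{-1}$ this is the determinant of $g$ as an element of the loop group. So $d_r$ vanishes on every product of the $y_i(u)$ when $r\geq1$.

Explicitly, $d_r=\sum\pm\prod_b g_{v(b),b}$. The sum is over choices of $v(b)\leq b$ that are pairwise incongruent and satisfy $\sum_b(b-v(b))=rn$, and the sign is that of the induced permutation of $\ZZ/n$. In particular $d_r$ does not depend on the interval.

\begin{Lemma}\label{lem:lowest}
We have $p_T=g^{\bm(T)}+\text{higher terms}$, and $d_r=\pm g^{\delta_r}+\text{higher terms}$.
\end{Lemma}

\begin{proof}
A nonzero term of $p_I$ has weight $\sum_b(b-i_{\pi(b)})^2$ for a permutation $\pi$. By the rearrangement inequality, the identity is the unique minimizer. In $d_r$, the $n$ numbers $b-v(b)$ have sum $rn$. The sum of their squares is least exactly when all of them equal $r$.
\end{proof}

\subsection{Cylindric monomials}
Let $\cP_\Lambda$ be the set of multisegments satisfying
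\begin{align}\label{eq:GT}
\sum_{s\geq r}\big(m_{b-s,b}-m_{b-1-s,b-1}\big)\leq\Lambda_b\qquad\text{for all }r\geq1,\ b\in\ZZ.
\end{align}
These are periodic Gelfand--Tsetlin inequalities. Their left sides do not change when $\delta_r$ is added to $\bm$.

\begin{Lemma}\label{lem:GT}
The map $T\mapsto\bm(T)$ is a bijection from the cylindric monomials of degree $\Lambda$ to $\cP_\Lambda$.
\end{Lemma}

\begin{proof}
Let $\ell=\sum_c\Lambda_c$. Fix a weakly increasing sequence $(c_j)_{j\in\ZZ}$ in which each integer $c$ occurs $\Lambda_c$ times. Listing all translates of the factors in increasing order identifies a cylindric monomial of degree $\Lambda$ with a sequence $(I^j)_{j\in\ZZ}$ such that $I^j$ has charge $c_j$, $I^j\leq I^{j+1}$, and $I^{j+\ell}=I^j+n$.

For fixed $b$, the sequence $j\mapsto\lambda_b(I^j)$ is weakly increasing. It equals $\infty$ exactly when $j\geq j(b):=\min\{j:c_j>b\}$, and it takes each finite value $s\geq1$ exactly $m_{b-s,b}$ times. Therefore, for $r\geq1$,
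\begin{align}\label{eq:recover}
\lambda_b(I^j)\geq r\iff j\geq j(b)-\sum_{s\geq r}m_{b-s,b}.
\end{align}
So $\bm(T)$ determines $T$.

Conversely, for any $\bm$, formula \eqref{eq:recover} defines an array that increases weakly in $j$ and has the required periodicity and limiting values. It decreases weakly in $b$ if and only if the right side of \eqref{eq:recover} increases weakly in $b$, for each $r$. Since $j(b)-j(b-1)=\Lambda_b$, this is \eqref{eq:GT}.
\end{proof}

\begin{Lemma}\label{lem:hodge}
Suppose that $I$ and $I'$ are incomparable. Then $\eta(I\wedge I')+\eta(I\vee I')<\eta(I)+\eta(I')$. Modulo the Pl\"ucker relations for the charges of $I$ and $I'$,
\begin{align*}
P_IP_{I'}=P_{I\wedge I'}P_{I\vee I'}+\text{an integer combination of monomials with larger }\omega.
\end{align*}
\end{Lemma}

\begin{proof}
Put $\epsilon_r=h_r(I)-h_r(I')$. Passing to $I\wedge I'$ and $I\vee I'$ sorts each pair $h_r(I),h_r(I')$. This changes the $(r,s)$ term of the total $\eta$ by $2^{1-r-s}\min(0,\epsilon_r\epsilon_s)$. Since $I$ and $I'$ are incomparable, some $\epsilon_r\epsilon_s$ is negative. This proves the first claim.

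The classical straightening law \cite[\S8.1, \S9.1]{F} writes $P_IP_{I'}$ as an integer combination of products $P_KP_{K'}$ with $K\leq K'$ and the same pair of charges. (Truncate the diagrams to a large window and reverse the alphabet; then $K\leq K'$ is the usual semistandard condition.)

Evaluate this identity on a generic unitriangular matrix with no periodicity imposed. The first part of Lemma \ref{lem:lowest} still applies. Given the charges, the lowest term of $p_Kp_{K'}$ determines the multisets $\{\lambda_b(K),\lambda_b(K')\}$, and these determine the pair $K\leq K'$. So the lowest terms of distinct products cannot cancel. Comparing with the lowest term of $p_Ip_{I'}$, we see that exactly one product of least weight occurs. It is $P_{I\wedge I'}P_{I\vee I'}$, and its coefficient is $1$.
\end{proof}

\begin{Proposition}\label{prop:cylindric}
Modulo the Pl\"ucker relations, every monomial $T$ equals $T^\circ$ plus an integer combination of cylindric monomials with larger $\omega$. Here $T^\circ$ is the cylindric monomial with the same degree and multisegment as $T$. If $T$ is not cylindric, then $T\prec T^\circ$.
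\end{Proposition}

\begin{proof}
The translates of a single diagram are totally ordered. So if $T$ is not cylindric, it is divisible by some $P_IP_{I'}$ with $I$ and $I'$ incomparable. Lemma \ref{lem:hodge} replaces $T$ by one monomial with the same multisegment and smaller $\eta$, plus monomials with larger $\omega$. We conclude by descending induction on $\prec$, as each degree and size contains finitely many monomials.
\end{proof}

\subsection{Shuffles and the determinant}
The next lemma refines the relation between shuffles and $\det g$ found in \cite[\S4]{MWY}. For $I$ of charge $c$, choose $N\geq c+n$ such that $i_b=b$ for $b\geq N-n$, and put
\begin{align}
H_r(P_I)=\sum_{k_b\geq0,\ \sum k_b=r}P_{(i_b-nk_b)_{b\geq c}},
\end{align}
where $k_b=0$ for $b\geq N$.

\begin{Lemma}\label{lem:shuffle}
The image of $H_r(P_I)$ in $\cO$ is $d_rp_I$, and $H_r(P_I)$ does not depend on $N$. The elements $H_r(P_I)$ with $r\geq1$ have the same $\ZZ$-span as the shuffles.
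\end{Lemma}

\begin{proof}
Put $G_{a,b}=\sum_{k\geq0}g_{a-kn,b}z^k$. By linearity in the rows, $\sum_rH_r(P_I)z^r$ maps to $\det(G_{i_a,b})_{c\leq a,b<N}$.

Periodicity gives $G_{a,b}-zG_{a,b+n}=g_{a,b}$. So column operations replace $G$ by $g$ in all columns $b<N-n$. The last $n$ rows vanish in these columns. The determinant is therefore the product of $p_I$ and \eqref{eq:det}. This proves the first claim. The second follows because the $p_I$ of a fixed charge have distinct lowest terms, and so are linearly independent.

The $P_I$ of charge $c$ with $I\supseteq[N,\infty)$ span an exterior power. For $N$ large compared with $I$ and $r$, the operators $H_r$ and $\sh_d$ are computed there by the complete and elementary symmetric polynomials in the commuting operators that shift one tensor factor by $-n$. With $\sh_0=1$, this gives $\sum_{d=0}^r(-1)^d\,\sh_dH_{r-d}=0$ for $r\geq1$, and the same identity with the factors reversed. So each family lies in the span of the other.
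\end{proof}

\begin{Proposition}\label{prop:span}
Modulo the Pl\"ucker relations and the shuffles, every nonstandard monomial $T$ is an integer combination of standard monomials $T'\succ T$.
\end{Proposition}

\begin{proof}
By descending induction on $\prec$, it is enough to write $T$ in terms of monomials $T'\succ T$. If $T$ is not cylindric, Proposition \ref{prop:cylindric} does this.

Otherwise $\bm(T)=\bn+\delta_r$ for some $r\geq1$ and some multisegment $\bn$. Then $\bn\in\cP_\Lambda$, so by Lemma \ref{lem:GT} it is the multisegment of a monomial of degree $\Lambda$. Write this monomial as $P_IT_1$. The element $H_r(P_I)T_1$ lies in the ideal of the shuffles. By Lemmas \ref{lem:shuffle} and \ref{lem:lowest}, its image in $\cO$ is
\begin{align*}
d_r\,p_I\,p_{T_1}=\pm g^{\bm(T)}+\text{higher terms}.
\end{align*}
Modulo the Pl\"ucker relations, this element is an integer combination of cylindric monomials of degree $\Lambda$. Their images in $\cO$ have distinct lowest terms. So the combination is $\pm T$ plus monomials with larger $\omega$.
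\end{proof}

\section{Comparison with the canonical basis}\label{sec:canonical}

\subsection{A pairing}
Let $U$ be the divided power $\ZZ$-form of the negative part of the enveloping algebra of $\widehat{\mathfrak{sl}}_n$, with Chevalley generators $f_i$. Let $U^*$ be its graded dual. The generator $f_i$ is represented by the matrix $y_i(1)-1$. Left multiplication by $y_i(u)$ gives the derivation $\partial_i$ of $\cO$ with
\begin{align}
\partial_i(g_{a-1,b})=\begin{cases}g_{a,b}&a\equiv i,\\0&\text{otherwise.}\end{cases}
\end{align}
There is thus a pairing of $U$ with $\cO$ such that $\langle1,\varphi\rangle$ is the constant term of $\varphi$ and $\langle f_i\xi,\varphi\rangle=\langle\xi,\partial_i\varphi\rangle$. For any word $i_1,\dots,i_l$, Taylor's formula gives
\begin{align}\label{eq:taylor}
\varphi\big(y_{i_1}(u_1)\cdots y_{i_l}(u_l)\big)=\sum_{k}\big\langle f_{i_1}^{(k_1)}\cdots f_{i_l}^{(k_l)},\varphi\big\rangle\,u_1^{k_1}\cdots u_l^{k_l}.
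\end{align}
Write $\bar\varphi\in U^*$ for the functional defined by $\varphi$. By \eqref{eq:taylor} and Lemma \ref{lem:shuffle}, the ideal generated by the Pl\"ucker relations and the shuffles maps to zero in $U^*$.

\subsection{Theorems of Lusztig, Kashiwara, and Leclerc--Thibon--Vasserot}
We use the canonical basis at $q=1$, which is a $\ZZ$-basis of $U$. Its index set is a crystal, with operators $\tilde e_i,\tilde f_i$ and string lengths $\varepsilon_i$. We write $\emax$ for applying $\tilde e_i$ as many times as possible.

To a multisegment $\bm$ attach a word in brackets, its \emph{$i$-word}. For $b=i,i+1,\dots$ in turn, write one ``)'' for each of the $m_{i,b}$ copies of $(i,b)$, and then one ``('' for each of the $m_{i-1,b}$ copies of $(i-1,b)$. Here $m_{i,i}=0$. Match brackets in the usual way. The closing bracket of a matched pair always lies in a strictly later column than the opening one.

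\begin{Theorem}[\cite{Lu2}, \cite{LTV}]\label{thm:LTV}
The canonical basis $\{G_\bm\}$ of $U$ is indexed by the aperiodic multisegments, with the following properties.
\begin{enumerate}
\item $\langle G_\bm,g^\bm\rangle=1$. If $\bn\neq\bm$ and $\langle G_\bm,g^\bn\rangle\neq0$, then $\omega(\bn)<\omega(\bm)$.
\item $\emax\bm$ is obtained by moving each copy of $(i-1,b)$ that is unmatched in the $i$-word to $(i,b)$. When $b=i$ the copy is deleted.
\end{enumerate}
\end{Theorem}

Here is the translation from \cite{LTV}. Our $(a,b)$ is their segment $(b-a;-a-1]$, and our $f_i$ is their $f_{-i}$. By \cite[Proposition 4.1]{LTV} at $v=1$, multiplication by $f_i$ on the PBW basis of the Hall algebra of the cyclic quiver is the transpose of $\partial_i$ on the monomials $g^\bn$. So $\langle\xi,g^\bn\rangle$ is the coefficient of the PBW element $\bn$ in $\xi$.

For $\xi=G_\bm$, this coefficient is the total dimension of the stalk at the orbit $O_\bn$ of the intersection cohomology sheaf of $\overline{O_\bm}$ \cite[\S3.4, \S4.1]{LTV}. It is $1$ for $\bn=\bm$, and it vanishes unless $O_\bn\subseteq\overline{O_\bm}$. An orbit is determined by the ranks of all paths in the quiver, and these can only drop in the closure. So on the boundary of $O_\bm$ the Jordan type of the total nilpotent operator is strictly smaller in dominance order. As $\omega$ is the sum of the squares of the Jordan block sizes, (1) follows. Part (2) is \cite[Theorem 4.1]{LTV}: the sums $S_{k,i}$ there count closing minus opening brackets in final segments of the $i$-word.

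We also need three general facts. For a reduced word $w=s_{i_1}\cdots s_{i_l}$, let $B_w$ be the set of all $\tilde f_{i_1}^{k_1}\cdots\tilde f_{i_l}^{k_l}(0)$, and let $U_w$ be the $\ZZ$-span of all $f_{i_1}^{(k_1)}\cdots f_{i_l}^{(k_l)}$.

\begin{Theorem}\label{thm:general}\mbox{}
\begin{enumerate}
\item \cite[\S3.2]{Ka} The set $B_w$ depends only on $w$ and is stable under each $\emax$. The module $U_w$ is contained in the span of the $G_\bm$ with $\bm\in B_w$.
\item \cite[Theorem 14.3.2]{Lu3} If $\varepsilon_i(\bm)=0$, then $f_i^{(k)}G_\bm$ equals $G_{\tilde f_i^k\bm}$ plus an integer combination of $G_\bn$ with $\varepsilon_i(\bn)>k$.
\item \cite[Theorem 14.4.11]{Lu3} The annihilator $\sum_iU_\QQ f_i^{\Lambda_i+1}$ of the highest weight vector of the integrable module $V(\Lambda)$ is spanned by a subset of the canonical basis.
\end{enumerate}
\end{Theorem}

Every aperiodic multisegment lies in some $B_w$. Part (1) also gives the recursion
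\begin{align}\label{eq:recursion}
\bm\in B_w\iff\emax\bm\in B_{s_iw}\qquad\text{when }s_iw<w.
\end{align}

\begin{Lemma}\label{lem:integral}
The $G_\bm$ with $\bm\in B_w$ form a $\ZZ$-basis of $U_w$.
\end{Lemma}

\begin{proof}
We must show that they lie in $U_w$. We use induction on the length of $w$ and, within a weight space of $U$, descending induction on $k=\varepsilon_i(\bm)$, where $i=i_1$. By \eqref{eq:recursion} and the first induction, $f_i^{(k)}G_{\emax\bm}\in U_w$. By Theorem \ref{thm:general}(1) and (2), this element is $G_\bm$ plus an integer combination of $G_\bn$ with $\bn\in B_w$ and $\varepsilon_i(\bn)>k$. These lie in $U_w$ by the second induction.
\end{proof}

\subsection{Unitriangularity}
Let $\{G^*_\bm\}$ be the basis of $U^*$ dual to $\{G_\bm\}$.

\begin{Proposition}\label{prop:triangular}
If $T$ is a standard monomial of degree $\Lambda\neq0$, then
\begin{align*}
\bar p_T=G^*_{\bm(T)}+\sum_{T'}c_{T,T'}\,G^*_{\bm(T')},\qquad c_{T,T'}\in\ZZ,
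\end{align*}
where $T'$ runs over the standard monomials of the same degree and size with $\omega(T')>\omega(T)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:lowest} and Theorem \ref{thm:LTV}(1),
\begin{align}\label{eq:triangular}
\bar p_T\in G^*_{\bm(T)}+\sum_{\omega(\bm)>\omega(T)}\ZZ\,G^*_\bm.
\end{align}
We must show that each $\bm$ occurring here comes from a standard monomial of degree $\Lambda$.

Let $R\subset U^*_\QQ$ be the span of the $\bar p_T$ for all monomials of degree $\Lambda$. By Proposition \ref{prop:span}, the standard ones span $R$. By \eqref{eq:triangular} and Lemma \ref{lem:GT}, they are linearly independent.

The Fock space of charge $c$ is an integrable $\widehat{\mathfrak{sl}}_n$-module. Its vacuum $v_c=e_c\wedge e_{c+1}\wedge\cdots$ is a highest weight vector of the $c$-th fundamental weight. For a product $g$ of the $y_i(u)$, the coordinates of $gv_c$ are the $p_I(g)$. Let $v$ be the tensor product of $\Lambda_c$ copies of $v_c$, for $0\leq c<n$. It generates a copy of $V(\Lambda)$ \cite[Corollary 10.4]{Kac}, and the functionals $\bar p_T$ are the coordinates of the map $\xi\mapsto\xi v$. So $R$ is the orthogonal complement of the annihilator of $v$.

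By Theorem \ref{thm:general}(3), $R$ is therefore spanned by a subset of the $G^*_\bm$. By \eqref{eq:triangular}, this subset contains $G^*_{\bm(T)}$ for every standard $T$ of degree $\Lambda$. Counting dimensions in each size shows that it contains nothing else.
\end{proof}

\section{Chains and Demazure crystals}\label{sec:chains}

\subsection{The effect of a crystal operator}

\begin{Lemma}\label{lem:chains}
Let $\bm$ be aperiodic, and let $\bm'=\emax\bm$.
\begin{enumerate}
\item If $x\not\equiv i$, then $\rho_{\bm'}(x,c)=\rho_\bm(x,c)$.
\item If $x\equiv i$, then $\rho_{\bm'}(x,c)\leq\max\{\rho_{\bm'}(x-1,c),\ \rho_{\bm'}(x+1,c)-1\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $S=S(\bm)$ and $S'=S(\bm')$. They differ only in the strip formed by rows $i-1$ and $i$, and in its translates, which are pairwise disjoint. Points move within their columns, so $S$ and $S'$ meet the same columns of the strip. We claim that an interval of columns of the strip contains a two-point chain of $S$ if and only if it contains a two-point chain of $S'$.

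Let $(i-1,b),(i,b')$ be such a chain in either set. If $b=i-1$, then $(i-1,i-1),(i,i)$ is a chain in both sets within the same interval. So assume $b\geq i$.

Suppose the chain lies in $S$. It gives a ``('' followed later by a ``)'' in the $i$-word. Somewhere between them, ends included, a ``('' is immediately followed by a ``)''. These two are matched, so they form a chain in $S'$ with columns in $[b,b']$.

Suppose the chain lies in $S'$. Then $(i-1,b)$ comes from a matched ``('' of $\bm$, and so lies in $S$. If $(i,b')\in S$ we are done. Otherwise $\bm$ has an unmatched ``('' in column $b'$. The partner of the first bracket must precede it. So the first bracket and its partner form a chain in $S$ with columns in $[b,b']$. This proves the claim.

If $x\not\equiv i$, each strip lies either entirely inside or entirely outside the rows $<x$. A chain meets each strip in at most two points. Replacing these points strip by strip converts a chain in $S$ to a chain of the same length in $S'$, and conversely. This proves (1).

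For (2), take a longest chain in $S'$ with rows $<x$ and columns $\geq c$. If it avoids row $x-1$, its length is at most $\rho_{\bm'}(x-1,c)$. Otherwise its last point is a diagonal point or a matched opening bracket. In both cases $S'$ has a point in row $x$ and a later column. Appending this point shows that the length is at most $\rho_{\bm'}(x+1,c)-1$.
\end{proof}

\begin{Proposition}\label{prop:criterion}
Let $w\in W$. An aperiodic multisegment $\bm$ lies in $B_w$ if and only if $\rho_\bm(x,c)\leq\rho_w(x,c)$ for all $x,c\in\ZZ$.
\end{Proposition}

\begin{proof}
We use induction on the length of $w$. For $w=1$ we have $B_w=\{0\}$ and $\rho_w(x,c)=\max(x-c,0)$. The multisegment $0$ has the same rank function. If $m_{a,b}>0$, then $\rho_\bm(b,b)\geq1>\rho_w(b,b)$.

Now suppose $v=s_iw<w$, and let $\bm'=\emax\bm$. By \eqref{eq:recursion}, it suffices to prove that $\rho_\bm\leq\rho_w$ if and only if $\rho_{\bm'}\leq\rho_v$.

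For $x\not\equiv i$ we have $\rho_v(x,c)=\rho_w(x,c)$. By Lemma \ref{lem:chains}(1), the two conditions agree at such $x$.

Let $x\equiv i$, so that $x\pm1\not\equiv i$. Since $w^{-1}(x-1)>w^{-1}(x)$, the set $w[c,\infty)$ contains $x-1$ whenever it contains $x$. It follows that
\begin{align*}
\rho_w(x,c)&=\min\{\rho_w(x-1,c)+1,\ \rho_w(x+1,c)\},\\
\rho_v(x,c)&=\max\{\rho_w(x-1,c),\ \rho_w(x+1,c)-1\}.
\end{align*}
A chain has at most one point in each row, so $\rho_\bm(x,c)\leq\min\{\rho_\bm(x-1,c)+1,\ \rho_\bm(x+1,c)\}$. By this inequality and Lemma \ref{lem:chains}(2), each of the two conditions at $x$ follows from the common conditions at $x\pm1$.
\end{proof}

\begin{Lemma}\label{lem:essential}
Suppose $ws_c<w$ for all $c\notin J$. Then the inequalities of Proposition \ref{prop:criterion} follow from those with $c\in J$. If also $s_xw<w$ for all $x\not\equiv0$, they follow from those with $c\in J$ and $x\equiv0$.
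\end{Lemma}

\begin{proof}
Let $c_0<c_1$ be consecutive elements of $J$, and let $c_0\leq c\leq c_1$. Since $w$ decreases on $[c_0,c_1)$,
\begin{align*}
\rho_w(x,c)=\min\{\rho_w(x,c_0),\ \rho_w(x,c_1)+c_1-c\}.
\end{align*}
A chain has at most one point in each column, so $\rho_\bm$ satisfies the same formula with $\leq$ in place of $=$. This proves the first claim. The second is proved in the same way with rows, since $w^{-1}$ decreases on each interval $[kn,(k+1)n)$.
\end{proof}

\subsection{The proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Degree $0$ is trivial, so fix a degree $\Lambda\neq0$ and a size. Let $B_Y=\bigcup B_w$ and $U_Y=\sum U_w$, where $X_w$ runs over the Schubert varieties making up $Y$. By Proposition \ref{prop:criterion} and Lemma \ref{lem:essential}, a standard monomial $T$ is standard on $Y$ if and only if $\bm(T)\in B_Y$.

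By \eqref{eq:phi} and \eqref{eq:taylor}, $\Bbbk[Y]_\Lambda$ is the image of $A_\Lambda\otimes\Bbbk$ in $\operatorname{Hom}(U_Y,\Bbbk)$. By Lemma \ref{lem:integral}, the $G^*_\bm$ with $\bm\in B_Y$ are $\Bbbk$-linearly independent there, and the other $G^*_\bm$ restrict to zero.

Restrict the identities of Proposition \ref{prop:triangular} to $U_Y$. They express the monomials standard on $Y$ in terms of the corresponding $G^*_{\bm(T)}$ by a square unitriangular integer matrix. So these monomials are linearly independent over $\Bbbk$. Inverting the matrix writes each such $G^*_{\bm(T)}$ in terms of monomials $T'$ that are standard on $Y$ and have $\omega(T')\geq\omega(T)$.

If $T$ is standard, but not standard on $Y$, then the leading term $G^*_{\bm(T)}$ of $\bar p_T$ restricts to zero. So $T$ is an integer combination of monomials that are standard on $Y$ and have larger $\omega$. If $T$ is not standard, we first apply Proposition \ref{prop:span}. This proves (2), and with it the spanning statement in (1).
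\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
For $Y=\Fl_J$ the set $B_Y$ contains every aperiodic multisegment, because $B_w$ increases when a reduced word for $w$ is extended. So by Theorem \ref{thm:main} the standard monomials are a basis of $\Bbbk[\Fl_J]$. The quotient of $A\otimes\Bbbk$ by the Pl\"ucker relations and the shuffles maps onto $\Bbbk[\Fl_J]$. By Proposition \ref{prop:span} this quotient is spanned by the standard monomials, so the map is an isomorphism.
\end{proof}

\section{Consequences}

\subsection{The homogeneous coordinate ring of $\Gr_{SL_n}$}
Let $\Bbbk[\SGr]$ be the polynomial ring in the $P_I$ of charge $0$, modulo the Pl\"ucker relations of charge $0$. Let $\mathcal J_n\subset\Bbbk[\SGr]$ be generated by the shuffles. The following is the conjecture of \cite[\S7.1]{MWY}.

\begin{Corollary}\label{cor:radical}
We have $\Bbbk[\Gr_{SL_n}]=\Bbbk[\SGr]/\mathcal J_n$. In particular, $\mathcal J_n$ is radical when $\Bbbk$ is reduced.
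\end{Corollary}

\begin{proof}
Take $J=n\ZZ$. A monomial with factors $I^1\leq\cdots\leq I^\ell$ of charge $0$ is cylindric unless $I^\ell$ and $I^1+n$ are incomparable. So \S\ref{sec:straightening} needs only the Pl\"ucker relations for the charges $(0,0)$ and $(0,n)$. We must check that the latter lie in $\mathcal J_n$.

Let $\tau$ be a decomposable vector of charge $0$, and use the notation of \cite{MWY}. By \cite[\S5.2--5.3]{MWY}, the relations for $(0,n)$ are integer combinations of coordinates of the tensors $\Omega_d(\tau\otimes t\tau)$, $d\geq1$. Up to sign and a shift of the second factor, these tensors are the $\omega_d^t(\tau)$ of \cite[\S5.4]{MWY}. By the identity in \cite[\S6.2]{MWY},
\begin{align*}
\omega_d^t(\tau)=\pm\sum_{|K|=d}e_K\wedge(\sh_d\tau)\otimes\iota_{e_K^*}\tau .
\end{align*}
Here the coordinates of $\sh_d\tau$ are the shuffles evaluated at $\tau$. So each coordinate of the right side lies in $\mathcal J_n$.
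\end{proof}

\subsection{Degenerations and characters}
Let $\Delta_w$ be the simplicial complex whose faces are the sets of distinct variables of $A$ with product standard on $X_w$. Let $\cP_\Lambda(w)$ be the set of $\bm\in\cP_\Lambda$ with $\rho_\bm\leq\rho_w$. Since $\rho_\bm$ depends only on the support of $\bm$ and increases with it, $\cP_\Lambda(w)$ is the set of lattice points in a union of faces of the polyhedron defined by \eqref{eq:GT} and $m_{a,b}\geq0$.

\begin{Corollary}\label{cor:degenerations}
Let $\Bbbk$ be a field.
\begin{enumerate}
\item The initial ideal of $X_w$ with respect to $\prec$, taking lowest terms, is the Stanley--Reisner ideal of $\Delta_w$. For $J=n\ZZ$, the degree of $X_w$ is the number of faces of $\Delta_w$ with $\dim X_w+1$ vertices.
\item The associated graded ring of $\Bbbk[X_w]$ for the filtration by $\omega$ has a basis of pairs $(\Lambda,\bm)$ with $\bm\in\cP_\Lambda(w)$. The product of two pairs is their sum if this is again such a pair, and is zero otherwise.
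\item The Demazure module $U_{w,\QQ}\,v\subset V(\Lambda)$ has character
\begin{align*}
\sum_{\bm\in\cP_\Lambda(w)}\exp\Big(\Lambda-\sum_{0\leq b<n}\ \sum_{a<b}m_{a,b}(\alpha_{a+1}+\cdots+\alpha_b)\Big).
\end{align*}
\end{enumerate}
\end{Corollary}

\begin{proof}
Being standard on $X_w$ depends only on the set of variables dividing a monomial, and it passes to subsets. So the other monomials span the Stanley--Reisner ideal of $\Delta_w$, and (1) follows from Theorem \ref{thm:main}.

By Theorem \ref{thm:main}(2), the span of the monomials with $\omega\geq d$ has as a basis those among them that are standard on $X_w$. Lemma \ref{lem:GT} indexes this basis as in (2). The product rule follows from Proposition \ref{prop:cylindric}, because a cylindric monomial that is not standard on $X_w$ was shown above to be a combination of monomials with larger $\omega$.

For (3), take $J=\ZZ$. By the proofs of Proposition \ref{prop:triangular} and Theorem \ref{thm:main}, $\QQ[X_w]_\Lambda$ is dual to $U_{w,\QQ}\,v$. The entry $g_{a,b}$ is homogeneous of degree $\alpha_{a+1}+\cdots+\alpha_b$ for the root lattice grading.
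\end{proof}

\subsection{Nilpotent orbit closures}
Let $\Bbbk$ be an algebraically closed field, and let $\overline{\mathbb O_\mu}\subset\mathfrak{gl}_n$ be the closure of the nilpotent orbit of Jordan type $\mu$. Index the rows of a matrix $X$ by $0,\dots,n-1$. For $a=i-kn$ with $0\leq i<n$ and $k\geq0$, let $\mathsf r_a$ be row $i$ of $X^k$. For $a_0<\cdots<a_{n-1}<n$, put
\begin{align}
[a_0,\dots,a_{n-1}]=\det(\mathsf r_{a_0},\dots,\mathsf r_{a_{n-1}}).
\end{align}

\begin{Corollary}\label{cor:nilpotent}
The coordinate ring of $\overline{\mathbb O_\mu}$ has a basis consisting of the products $\prod_{j=1}^\ell[a^j_0,\dots,a^j_{n-1}]$, $\ell\geq0$, such that:
\begin{enumerate}
\item $a^1_b\geq\cdots\geq a^\ell_b$ for each $b$, and no factor is $[0,\dots,n-1]$;
\item for each $k\geq0$, a chain among the diagonal points and the translates of the points $(a^j_b,b)$, with rows $<(1-k)n$ and columns $\geq0$, has at most $\sum_i\max(\mu_i-k,0)$ points.
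\end{enumerate}
\end{Corollary}

\begin{proof}
We use Lusztig's embedding \cite{Lu1}, in the form $X\mapsto L=(1-Xt^{-1})^{-1}E_0$. Let $I_0=[0,\infty)$. The embedding identifies $\overline{\mathbb O_\mu}$ with the open set $P_{I_0}\neq0$ of an $SL_n[[t]]$-stable Schubert variety $X_w\subset\Gr_{SL_n}$. We have $L\supseteq E_n$, and $t$ acts on $L/E_n$ with the Jordan type of $X$. Hence
\begin{align*}
\rho_w((1-k)n,0)=\sum_i\max(\mu_i-k,0)\quad(k\geq0),\qquad\rho_w(x,0)=x\quad(x\geq n).
\end{align*}
The inequality \eqref{eq:standard} at $x=n$ implies those at $x>n$. So by Lemma \ref{lem:essential}, \eqref{eq:standard} is equivalent to the chain conditions in (2).

The inequality at $x=n$ also forces each factor $P_I$ to satisfy $I\supseteq[n,\infty)$. For such $I$ we have $P_I/P_{I_0}=[i_0,\dots,i_{n-1}]$ and $I_0\leq I\leq I_0+n$. So a product of these coordinates is cylindric exactly when its diagrams are totally ordered, and multiplying it by $P_{I_0}$ does not affect whether it is standard on $X_w$. By Theorem \ref{thm:main}, $\Bbbk[X_w]$ is therefore free over $\Bbbk[P_{I_0}]$, with basis the monomials that are standard on $X_w$ and not divisible by $P_{I_0}$. Setting $P_{I_0}=1$ completes the proof.
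\end{proof}

\end{document}
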